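\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\begin{document}
\title{Signature Transition and Compactification\\ with a Nondegenerate Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that six-dimensional Einstein--Maxwell theory has smooth, source-free, everywhere Lorentzian solutions in which the time dimension passes from the internal space to four-dimensional space-time. With a positive cosmological constant, such a solution joins a Euclidean hemisphere with a noncompact internal space to de Sitter space with a round internal sphere, and has no closed causal curves. We also classify, without symmetry assumptions, all instantaneous transitions between product solutions. They require a vanishing cosmological constant, and one of them can be smoothed to a globally hyperbolic closed universe.
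\end{abstract}
{\small PACS: 04.20.Gz, 04.50.-h \qquad Keywords: signature change, flux compactification}
\vspace{10mm}

Quantum cosmology suggests that a Euclidean region may take the place of the initial singularity \cite{hh}. In classical versions of this idea the metric is degenerate or discontinuous where the signature changes, and the field equations need a special interpretation there \cite{el}.

Extra dimensions offer other possibilities. Signature change was linked to compactification in \cite{em}. Mohseni \cite{mo} proposed that a Maxwell field on a two-dimensional internal space produces both effects, by moving the time dimension out of that space. His two phases, however, meet only in codimension two, where the metric degenerates, so no solution passes from one to the other. Regular higher-dimensional descriptions of signature change are known in two settings. In Kaluza--Klein models \cite{dz,mr} the internal circles become closed timelike curves on the Euclidean side. In brane models \cite{ms,gi} the signature changes on a matter shell or a test brane. The known compactifying solutions of Einstein--Maxwell theory \cite{cj} start from six-dimensional de Sitter space and do not involve a shift of the time dimension of this kind.

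Here we realize Mohseni's mechanism with a smooth nondegenerate metric, using only gravity and the Maxwell field. As far as we know, this has not been done before. We first construct a transition from a hemisphere to $dS_4\times S^2$ when $\Lambda>0$. We then find all transitions of zero thickness. Finally we give a smooth, globally hyperbolic transition for the action of \cite{mo}, which has $\Lambda=0$.

We use the signature $(-+\cdots+)$, set $8\pi G=1$, and give spheres positive curvature. The action
\begin{equation}
\int\Big(\tfrac12R-\Lambda-\tfrac14F_{\mu\nu}F^{\mu\nu}\Big)\sqrt{-g}\,d^6x
\end{equation}
gives, with $X=\frac12F_{\mu\nu}F^{\mu\nu}$,
\begin{equation}\label{fe}
R_{\mu\nu}=F_{\mu\rho}F_\nu{}^{\rho}+\Big(\frac\Lambda2-\frac X4\Big)g_{\mu\nu},
\qquad dF=0,\qquad d{*F}=0 .
\end{equation}
The product solutions \cite{fr} on $M_4\times M_2$ have $F=f\,{\rm vol}_2$ with constant $f\ne0$. Their factors satisfy $\Ric_4=\lambda g_4$ and $\Ric_2=Kg_2$, where
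\begin{equation}\label{pr}
\lambda=\frac\Lambda2-\frac{\varepsilon f^2}{4},\qquad
K=\frac\Lambda2+\frac{3\varepsilon f^2}{4},\qquad
\varepsilon={\rm sign}\det g_2 .
\end{equation}
A product is \emph{magnetic} if time lies in $M_4$; then $\varepsilon=1$ and we write $f=B$. It is \emph{electric} if time lies in $M_2$; then $\varepsilon=-1$ and we write $f=E$. A de Sitter factor $M_4$ requires $B^2<2\Lambda$. The de Sitter solution displayed in \cite{mo} with $\Lambda=0$ has in fact a hyperbolic internal metric, and corresponds to $f^2<0$ in (\ref{pr}).

Away from products, the Maxwell field itself can define four-dimensional space-time. The kernel of a closed two-form of rank two is integrable, and we call its four-dimensional integral manifolds the \emph{leaves}. In a product they are the copies of $M_4$. A leaf is Euclidean where $X<0$ and Lorentzian where $X>0$. Leaves are the analogues of the field sheets of force-free electrodynamics \cite{gj}, for which changes of causal type are known on fixed backgrounds \cite{am}.

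Our solutions have the form
\begin{equation}\label{an}
g=\hat g+\sum_{i=1}^3e^{2\beta_i}(\omega^i)^2+e^{2\beta}d\varphi^2,
\qquad F=d\psi\wedge d\varphi .
\end{equation}
Here $\varphi$ has period $2\pi$, and the functions are defined on a surface with Lorentzian metric $\hat g$. Either $\omega^i=dx_i$, and we put $k=0$, or $\sum(\omega^i)^2=d\Omega_3^2$ is the unit three-sphere and all $\beta_i$ equal one function $\alpha$, and we put $k=1$. Write $\beta_4=\beta$, $w=\sum_{I=1}^4\beta_I$ and $W=e^w$. Then $X=e^{-2\beta}|\nabla\psi|^2$, and (\ref{fe}) becomes
\begin{align}
W^{-1}\nabla\cdot(W\nabla\beta_i)&=2ke^{-2\beta_i}-\tfrac12\Lambda+\tfrac14X,\label{r1}\\
W^{-1}\nabla\cdot(W\nabla\beta)&=-\tfrac12\Lambda-\tfrac34X,\label{r2}\\
\nabla\cdot(We^{-2\beta}\nabla\psi)&=0,\label{r3}\\
\hat K\hat g-\nabla\nabla w-\sum_I d\beta_I^2&=
\big(\tfrac12\Lambda-\tfrac14X\big)\hat g+e^{-2\beta}d\psi^2 .\label{r4}
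\end{align}
The connection $\nabla$ and the curvature $\hat K$ are those of $\hat g$. For any constant $c$ these equations have the symmetry
\begin{equation}\label{sc}
\beta\to\beta+c,\qquad\psi\to e^c\psi .
\end{equation}

In coordinates with $\hat g=-2e^{2\sigma}du\,dv$, equations (\ref{r1})--(\ref{r3}) and the trace of (\ref{r4}) form a semilinear wave system. What remains of (\ref{r4}) is the constraint
\begin{equation}\label{nc}
w_{vv}-2\sigma_vw_v+\sum_I\beta_{I,v}^2+e^{-2\beta}\psi_v^2=0
\end{equation}
and its counterpart in $u$. When the wave system holds, the contracted Bianchi identity says that $W$ times the left side of (\ref{nc}) is independent of $u$, and likewise for the other constraint. The constraints therefore propagate. Smooth data satisfying them determine a unique smooth local solution, whether given on two crossing null lines or on a non-null curve. That curve may be timelike, because time and space can be interchanged in a two-dimensional wave system.

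We begin with $k=1$, $\Lambda>0$, and any $E,B>0$ with $B^2<2\Lambda$. We shall build the solution near one leaf and then widen it. Gluing by solving constraints along a hypersurface is familiar in the null case \cite{ac}. Sideways evolution and slow deformation are borrowed from the control theory of wave equations \cite{lr}.

Near a non-null arc of the curve $\psi=0$ write $\hat g=\varepsilon e^{2\sigma}(-ds^2+dy^2)$, with $y=\sigma=0$ on the arc. The data on the arc are $\alpha$, $\beta$ and
\begin{equation}
p=\alpha_y,\qquad q=\beta_y,\qquad\kappa=\sigma_y,\qquad f=e^{-\beta}\psi_y .
\end{equation}
Put $h=3p+q$ and $r=p-q$, and let a prime denote $d/ds$. Equations (\ref{r1}) and (\ref{r2}) give $\nabla^2W=(6e^{-2\alpha}-2\Lambda)W$. Using this to eliminate $w_{yy}$, the constraints become
\begin{align}
h'&=(\kappa-q)w'-3r\alpha',\label{c1}\\
2\kappa h&=2w''+w'^2-h^2+3\alpha'^2+\beta'^2+3p^2+q^2+f^2
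+\varepsilon(6e^{-2\alpha}-2\Lambda).\label{c2}
\end{align}
Call a point of the arc \emph{admissible} if $f>0$ and $h>|w'|$ there.

We claim that two solutions of (\ref{c1}), (\ref{c2}) with the same $\varepsilon$ can be joined at admissible points. That is, there is a smooth solution with $f>0$ which equals the first before its chosen point and the second after its chosen point, up to a translation of $s$ and the symmetry (\ref{sc}).

To prove this, regard $\alpha,w,r,f$ as free functions. While $h>0$, equation (\ref{c2}) simply defines $\kappa$. Equation (\ref{c1}) is then equivalent to an ordinary differential equation for $Z=h^2-w'^2$,
\begin{equation}\label{ze}
Z'=w'(2\kappa h-2w'')-2hqw'-6hr\alpha' .
\end{equation}
By (\ref{c2}), the right side is a smooth function of $\alpha,\alpha',w',r,f$ and $Z>0$, and contains no second derivatives. Just after the first point, multiply $\alpha'$, $w'$ and $r$ by a smooth cutoff which falls from $1$ to $0$. The right side of (\ref{ze}) is bounded independently of the length of the cutoff interval, so $Z$ stays positive if that interval is short. We reach data with $w'=r=0$ and with $\alpha$ and $h>0$ constant. Do the same backwards from the second point.

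Between these two stages keep $w'=0$, so that (\ref{c1}) reads $h'=-3r\alpha'$. Interpolate $\alpha$ so that $\alpha'\ne0$ on some closed interval. Interpolate $h>0$ so that it varies only inside that interval. Set $r=-h'/(3\alpha')$ there and $r=0$ elsewhere, and interpolate $f>0$ arbitrarily. The only remaining mismatch is an additive constant in $w$, which (\ref{sc}) removes. This proves the claim.

Next we need a local solution in which the curve $\psi=0$ turns from spacelike to timelike. Prescribe $\sigma=0$ on both null axes, and
\begin{equation}
\alpha=0,\quad\psi=u\quad\text{on }v=0,\qquad\quad
\alpha=v,\quad\psi=-\tfrac12v^2\quad\text{on }u=0 .
\end{equation}
On each axis the constraint is a second-order ordinary differential equation for $\beta$. Solve it with $\beta=0$, $\beta_u=1$ and $\beta_v=-3$ at the origin. Then $w_u=1$, $w_v=0$ and $w_{vv}=-12$ there. In the resulting solution the curve $\psi=0$ is $u=\frac12v^2+O(v^3)$. Along it, up to terms of order $v^2$,
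\begin{equation}\label{lm}
|\nabla\psi|^2=2v,\qquad|\nabla w|^2=24v,\qquad\nabla w\cdot\nabla\psi=13v .
\end{equation}
Thus $X$ has a simple zero along the curve, and $\varepsilon={\rm sign}\,v$. Orient $y$ so that $f>0$. Since $|\nabla w|^2=\varepsilon(h^2-w'^2)$ and $\nabla w\cdot\nabla\psi=\varepsilon h\psi_y$, all points of the curve with small $v\neq0$ are admissible.

The two end states also have admissible points. For the electric one, let $M_4$ be the round four-sphere given by (\ref{pr}), with $s$ the distance from a pole, and take
\begin{equation}
g_2=-dy^2+b^2d\varphi^2,\qquad b_{yy}=Kb,\qquad b(0)=b_y(0)=1,\qquad
\psi=E\int_0^yb\,dy .
\end{equation}
At the equator $w'=0$ and $h=1$. For the magnetic one, with $K$ now its own internal curvature and $3H^2=\lambda$, take $dS_4\times S^2$ in the form
\begin{equation}\label{ds}
\sigma=0,\qquad e^\alpha=\frac{\cosh Hs}{H},\qquad e^\beta=\frac{\sin\theta}{\sqrt K},\qquad
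\psi=\psi_0=\frac BK\Big(\cos\frac\pi4-\cos\theta\Big),
\end{equation}
where $\theta=\frac\pi4+\sqrt K\,y$. At $s=y=0$ we have $w'=0$ and $h=\sqrt K$.

Join the electric data at the equator to the spacelike end of the curve in (\ref{lm}). Join the timelike end of that curve to the magnetic data at $s=0$. Fix the constants in (\ref{sc}) successively, starting from the magnetic end, and solve the field equations near the two joining arcs. Consecutive pieces have the same data on an overlap, so by uniqueness they agree near it. After narrowing, they form one smooth solution around the whole curve, with $d\psi\ne0$. The arc between the two products is compact. Hence, for some $\psi_*>0$, every level curve with $|\psi|<\psi_*$ runs from one product to the other, and $X$ has exactly one zero on it, which is simple.

So far only a narrow band of the internal sphere takes part. Fix any $\delta\in(0,\pi/4)$, let $\mathcal A$ be the annulus $\delta<\theta<\pi-\delta$, and put $\mathcal I=\psi_0(\mathcal A)$. Apply (\ref{sc}) to the whole solution with a constant $c_*>0$ so large that $\overline{\mathcal I}$ lies inside $|\psi|<e^{c_*}\psi_*$. The narrow band now carries all the flux of $\mathcal A$. We undo this rescaling slowly in the de Sitter region.

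Let $L=\pi/\sqrt K$. Choose a smooth nonincreasing function $c(s)$, equal to $c_*$ for $s\le L+1$ and to $0$ for large $s$, with $|c'|,|c''|\le\eta$. On $y=0$ keep $\alpha$, $p=0$ and $q=\sqrt K$ from (\ref{ds}), and add $c(s)$ to $\beta$. The constraints (\ref{c1}), (\ref{c2}) are solved exactly by
\begin{equation}
\kappa=\frac{\sqrt K\,c'}{3\alpha'+c'},\qquad
f^2=B^2+2\sqrt K\,\kappa-2\big(c''+c'^2+3\alpha'c'\big),
\end{equation}
with $\kappa=0$ for $s\le L+1$. Where $c$ varies, $\alpha'=H\tanh Hs$ is bounded away from zero. So $\kappa$ and $f-B$ are $O(\eta)$.

Evolve these data in $y$ across the strip $\delta/2\le\theta\le\pi-\delta/2$, on which $|y|<L$. The solution at $s=s_0$ depends only on the data with $|s-s_0|\le L$. After applying (\ref{sc}) with the constant $-c(s_0)$, the fields and their first derivatives on this segment are within $O(\eta)$ of (\ref{ds}). By continuous dependence on the data, for small $\eta$ the solution exists across the strip and is $O(\eta)$-close to (\ref{ds}) in $C^1$. The constants do not depend on $s_0$, because $\alpha$ enters the nonlinear terms only through its first derivatives and $e^{-2\alpha}$, which are bounded in (\ref{ds}). Throughout the strip, therefore,
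\begin{equation}
e^{-c}\psi=\psi_0+O(\eta),\qquad
e^{-c}\psi_y=\partial_y\psi_0+O(\eta),\qquad
e^{-c}\psi_s=O(\eta).
\end{equation}
For small $\eta$ this gives $\psi_y>|\psi_s|$, so $X>0$. Since $c\ge0$ and $0\in\mathcal I$, the values of $\psi$ on the two edges lie on opposite sides of $\overline{\mathcal I}$. Every level curve with $\psi\in\mathcal I$ thus stays in the strip for all $s\geq0$. By uniqueness the solution is the rescaled product for $s\le1$, where it attaches to the previous construction. It is exactly (\ref{ds}) for $s>s_*-1$, for some $s_*$.

Keep the region $\psi\in\mathcal I$, including the hemisphere, and identify $(\psi,\varphi)$ with a point of $\mathcal A$ through $\psi_0$. For $s>s_*$ add the two polar caps of the round sphere. Each leaf over $\mathcal A$ is diffeomorphic to $\mathbb R^4$. Near the zero of $X$ its metric is $-\xi N(\xi)d\xi^2+e^{2\alpha}d\Omega_3^2$ with $N>0$. The smooth change of variable $\sqrt{|t|}\,dt=\sqrt{|\xi|N}\,d\xi$ turns this into the form assumed in \cite{mo},
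\begin{equation}\label{lf}
ds_4^2=-t\,dt^2+a^2(t)\,d\Omega_3^2 .
\end{equation}

There are no closed causal curves. A future-directed causal curve which enters $s>s_*$ stays there, with $s$ increasing. Any other closed causal curve would project to a closed causal curve of $\hat g$. The surface carrying $\hat g$, extended slightly past the pole of the hemisphere, is homeomorphic to $\mathbb R^2$, and every such Lorentzian surface is time-orientable and stably causal \cite{be}. We have proved our first result.

\emph{Let $0<B^2<2\Lambda$ and $E\neq0$, and let $\mathcal A$ be $S^2$ with two arbitrarily small polar caps removed. For a closed ball $\mathcal B\subset\mathbb R^4$, the manifold}
\begin{equation}\label{mf}
M=(\mathbb R^4\times\mathcal A)\cup\big((\mathbb R^4\setminus\mathcal B)\times S^2\big)
\end{equation}
\emph{carries a smooth Lorentzian solution of (\ref{fe}) without closed causal curves, in which $F$ is a constant multiple of the area form of $S^2$. Over a smaller ball it is the electric product of a hemisphere with a Lorentzian annulus, with field $E$. Outside $\mathcal B$ it is the whole future of a slice $S^3\times S^2$ in $dS_4\times S^2$, with field $B$. Every leaf over $\mathcal A$ changes signature exactly once, as in (\ref{lf}).}

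Two features of this solution cannot be avoided. Some part of the internal sphere must be missing in the electric phase, since $S^2$ has no Lorentzian metric. Also, no space-time containing a spacelike $S^3\times S^2$ whose three-spheres bound balls is globally hyperbolic. This is a version of Geroch's obstruction to topology change \cite{ge}. A globally hyperbolic space-time is a product of timelike lines with a Cauchy surface. Projection along these lines maps a closed spacelike hypersurface onto the Cauchy surface as a covering, and so is injective on $\pi_3$. The three-spheres could then not be contractible.

We now ask whether the transition can be instantaneous, as envisaged in \cite{mo}. We allow any $\Lambda$ and assume no symmetry. Let a smooth hypersurface $\Sigma$ separate a magnetic product ($+$) from an electric product ($-$), each smooth up to $\Sigma$. Suppose that $g$ is continuous and Lorentzian, and that (\ref{fe}) holds in the sense of distributions. The argument is local.

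Maxwell's equations require the pullbacks of $F$ and $*F$ to $\Sigma$ to agree from both sides. At a non-null point these pullbacks determine $F$, whereas $X$ jumps from $-E^2$ to $B^2$. Hence $\Sigma$ is null. On each side split its conormal along the factors as $\ell=\ell_4+\ell_2$. The pullback of $F$ vanishes exactly when $\ell_4=0$, which is impossible on the magnetic side. That of $*F$ vanishes exactly when $\ell_2=0$, which is impossible on the electric side. So $\ell_4$ and $\ell_2$ are nonzero on both sides.

The projections of $\Sigma$ to $M_2^\pm$ and $M_4^\pm$ are therefore submersions. Their fibres are tangent to the kernels of the two pullbacks, and so are the same from both sides. This identifies $M_2^+$ with $M_2^-$ and $M_4^+$ with $M_4^-$, and makes $\Sigma$ one hypersurface of $M_4\times M_2$. The two product metrics agree on $T\Sigma$, so their difference along $\Sigma$ is the symmetric product of $\ell$ with a one-form. The difference has no mixed components, which forces that one-form to be a multiple of $\ell_4-\ell_2$. Thus
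\begin{equation}\label{df}
g_4^+-g_4^-=Y\ell_4^2,\qquad g_2^+-g_2^-=-Y\ell_2^2 ,
\end{equation}
and $Y\ne0$ because the signatures differ.

By (\ref{df}) the direction of $\ell_2$ depends only on the point of $M_2$. Hence $\ell_2$ is proportional to $d\Theta$ for a function $\Theta$ on $M_2$. This function is constant on the fibres of $\Sigma\to M_4$, so $\Sigma$ is given by $T=\Theta$ for a function $T$ on $M_4$. Take $\ell=dT-d\Theta$. On $\Sigma$, both $Y$ and $|d\Theta|_+^2=-|dT|_+^2$ are determined by the point of either factor alone, so they depend only on $T$. Reparametrize so that $|d\Theta|_+=1$. In Gaussian coordinates we obtain
\begin{equation}\label{ga}
\begin{aligned}
g^+&=-dT^2+\gamma_T+d\Theta^2+b^2d\varphi^2,\\
g^-&=\nu(T)^2dT^2+\gamma_T-\nu(\Theta)^2d\Theta^2+b^2d\varphi^2,
\end{aligned}
\end{equation}
where $\gamma_T$ is a family of three-metrics and $b=b(\Theta,\varphi)$. Matching $F$ shows that $\nu=|B/E|$ is constant.

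Let $S=\frac12\gamma_T^{-1}\partial_T\gamma_T$. The two Einstein conditions on $M_4$ include
\begin{align}
\tr(\partial_TS+S^2)&=\lambda_+=-\nu^2\lambda_-,\label{e1}\\
\partial_TS+(\tr S)S&=\lambda_+-\Ric(\gamma_T)=-\nu^2\big(\lambda_--\Ric(\gamma_T)\big).\label{e2}
\end{align}
By (\ref{pr}), $\lambda_++\nu^2\lambda_-=\frac12(1+\nu^2)\Lambda$, so (\ref{e1}) forces $\Lambda=0$. Then (\ref{e2}) gives $\Ric(\gamma_T)=0$, so every $\gamma_T$ is flat. Choose the unit of length so that $B^2=\frac43$. Then $K_+=1$ and $\lambda_+=-\frac13$.

The absence of a surface layer on $\Sigma$ requires the expansion of a spacelike cut along its transverse null normal to be continuous \cite{bi}. Take the cuts of constant $T$, and normalize the normal to have scalar product $-2$ with $\partial_T+\partial_\Theta$. On the two sides it is
\begin{equation}\label{tn}
\partial_T-\partial_\Theta\qquad\text{and}\qquad-\nu^{-2}(\partial_T-\partial_\Theta).
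\end{equation}
The expansions are $\tr S-b_\Theta/b$ and $-\nu^{-2}$ times this, so both vanish. Hence $\tr S$ and $b_\Theta/b$ are the same function of $T=\Theta$ alone. Since $b_{\Theta\Theta}=-b$, a common shift of $T,\Theta$ and a change of $\varphi$ give $b=\sin\Theta$ and $\tr S=\cot T$. Equations (\ref{e1}) and (\ref{e2}) then give
\begin{equation}
S=\frac13\cot T+\frac D{\sin T},\qquad\partial_TD=0,\qquad\tr D=0,\qquad\tr D^2=\frac23 .
\end{equation}
Thus $\gamma_T=\sin^{2/3}T\;\gamma e^{2zD}$, where $z=\log\tan(T/2)+{\rm const}$ vanishes on a chosen slice. The Codazzi equation gives ${\rm div}_\gamma D=0$.

We show that $D$ is parallel; compare the classification of dust models with flat slices in \cite{so}. On the dense open set where the eigenvalues $m_i$ of $D$ have locally constant multiplicities, choose a $\gamma$-orthonormal eigenframe. For cyclic $(i,j,l)$ write $[e_j,e_l]=n_ie_i+C_{jl}e_j-C_{lj}e_l$. The sectional curvatures are
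\begin{equation}\label{se}
\begin{aligned}
K_{jl}={}&-e_lC_{jl}-e_jC_{lj}-C_{jl}^2-C_{lj}^2-C_{ji}C_{li}\\
&-\tfrac34n_i^2+\tfrac14(n_j-n_l)^2+\tfrac12n_i(n_j+n_l).
\end{aligned}
\end{equation}
Passing from $\gamma$ to $\gamma e^{2zD}$ makes the replacements
\begin{equation}
e_i\to e^{-zm_i}e_i,\qquad n_i\to e^{2zm_i}n_i,\qquad
C_{jl}\to e^{-zm_l}(C_{jl}+z\,e_lm_j).
\end{equation}
The curvatures vanish for an interval of $z$, and distinct functions $z^ne^{cz}$ are linearly independent. The terms of $K_{12}+K_{23}+K_{31}$ containing $z^2$ are
\begin{equation}
-z^2\sum_le^{-2zm_l}\big[2(e_lm_i)^2+2(e_lm_j)^2+3(e_lm_i)(e_lm_j)\big].
\end{equation}
Each bracket is positive definite, so the $m_i$ are locally constant. The same sum now consists of $-\frac14\sum n_i^2e^{4zm_i}$ and multiples of the $e^{-2zm_l}$. Hence $n_i=0$ unless $m_i$ is zero or a repeated eigenvalue. The divergence condition reads
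\begin{equation}\label{dv}
(m_i-m_j)C_{ji}+(m_i-m_l)C_{li}=0 .
\end{equation}

If the eigenvalues are distinct, the coefficient of $e^{-2zm_i}$ in (\ref{se}) gives $C_{ji}C_{li}+\frac34n_i^2=0$. When $m_i\ne0$ we have $n_i=0$, and (\ref{dv}) makes both factors vanish. When $m_i=0$, (\ref{dv}) gives $C_{ji}=C_{li}$, and again all three quantities vanish. The frame is then parallel. If instead $m_1=m_2$, then $n_3=0$, and (\ref{dv}) gives $C_{31}=C_{32}=C_{13}+C_{23}=0$. So $e_3$ is geodesic, with no twist or expansion, in a flat space. By Raychaudhuri's equation it has no shear either, and is parallel. In both cases $D$ is parallel, and by continuity this holds everywhere.

We may therefore diagonalize $D$ in Cartesian coordinates $x_i$. By (\ref{tn}), $T-\Theta$ has the same sign on both sides of $\Sigma$. The substitution $(T,\Theta,m_i)\to(\pi-T,\pi-\Theta,-m_i)$ lets us take it positive. The solution is then
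\begin{equation}\label{sh}
\begin{gathered}
g=-4\,du\,dv+\sum_ia_i^2dx_i^2+\sin^2\Theta\,d\varphi^2,\qquad
F=\frac2{\sqrt3}\sin\Theta\,d\Theta\wedge d\varphi,\\
a_i=\sin^{1/3}T\,\tan^{m_i}\frac T2,\qquad\sum m_i=0,\qquad\sum m_i^2=\frac23 .
\end{gathered}
\end{equation}
Here $T=u+\zeta$ and $\Theta=u-\zeta$, with $\zeta=v$ for $v\ge0$ and $\zeta=-v/\nu^2$ for $v\le0$.

Conversely, (\ref{sh}) is a product solution on each side. The only second $v$-derivative in (\ref{r1})--(\ref{r4}) is $w_{vv}$, and $W=\cos^2\zeta-\cos^2u$ is $C^1$. No delta function appears, and we have our second result.

\emph{An electric and a magnetic product can be joined directly, with a continuous Lorentzian metric and no surface sources, only if $\Lambda=0$. The junction is then null, and up to scale and local isometry the solutions are precisely (\ref{sh}).}

In particular $M_4$ never has constant curvature in such a junction. Indeed $\partial_T^2a_i/a_i$ is constant only if $m_i=0$, and this cannot hold for all $i$. The transition from a sphere to de Sitter space must therefore have nonzero thickness.

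The metric (\ref{sh}) is related to the Bell--Szekeres solution and its superposed shock waves in four dimensions \cite{bs}. To smooth it we use the type of linearizing substitution known for colliding waves in higher dimensions \cite{gu}. With $\Lambda=k=0$, put
\begin{equation}
\begin{gathered}
e^\beta=\frac1{\cosh\Phi},\qquad\psi=\frac2{\sqrt3}\tanh\Phi,\\
\beta_i=\tfrac13(w-\beta)+m_i\chi,\qquad2\sigma=\mu-\tfrac23(w+\beta).
\end{gathered}
\end{equation}
The wave system reduces to
\begin{equation}\label{li}
\begin{gathered}
W_{uv}=0,\qquad\mu_{uv}=-\tfrac43\Phi_u\Phi_v-\tfrac23\chi_u\chi_v,\\
(W\Phi_u)_v+(W\Phi_v)_u=0,\qquad(W\chi_u)_v+(W\chi_v)_u=0,
\end{gathered}
\end{equation}
and (\ref{nc}) becomes
\begin{equation}\label{lc}
W_{vv}-\mu_vW_v+W\big(\tfrac43\Phi_v^2+\tfrac23\chi_v^2\big)=0 .
\end{equation}
These equations are invariant under $v\to-v$, which reverses the sign of $X=-2e^{-2\sigma-2\beta}\psi_u\psi_v$. A solution which is even in $v$ therefore has an electric mirror image of its magnetic phase.

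Take $\nu=1$ in (\ref{sh}). Then $\Phi=\log\tan(\Theta/2)$ and $\chi=\log\tan(T/2)$. On $u=\pi/2$, $v>0$, this solution has
\begin{equation}\label{da}
\Phi=-\chi,\qquad e^\mu=2W,
\end{equation}
with $\chi_v=\sec v$ and $W=\cos^2v$.

Fix $\delta\in(0,\pi/4)$ and a small $\eta>0$. We replace $\sec v$ by $J(v)=\omega(v/\eta)\sec v$, where $\omega$ is smooth and odd, with $\omega'(0)>0$. Let $\omega$ increase on $[0,\frac14]$ to a height between $1$ and $2$, stay constant on $[\frac14,\frac34]$, then decrease to $1$ and equal $1$ on $[1,\infty)$. By the intermediate value theorem the height can be chosen so that $\int_0^\eta J^2dv=\tan\eta$. On $u=\pi/2$ impose (\ref{da}) together with
\begin{equation}\label{nd}
\chi_v=J,\qquad(\log W)_v=-2\int_0^vJ^2dv ,
\end{equation}
keeping the old values at $v=\eta$. These data are smooth and even, satisfy (\ref{lc}), and agree with the old data for $|v|\ge\eta$. On $v=\eta$ keep the old data.

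Write $W_0(v)=W(\pi/2,v)$. Then $W=W_0-\cos^2u$ is bounded away from zero on the rectangle $\delta\le u\le\pi-\delta$, $|v|\le2\eta$. The equations (\ref{li}) are linear when solved in the order $W$, then $\Phi$ and $\chi$, then $\mu$. They therefore have a unique smooth solution on the whole rectangle, and the constraints propagate. This solution and its reflection in $v$ have the same values on $v=0$ and on $u=\pi/2$, so it is even. It equals (\ref{sh}) for $v\ge\eta$ by uniqueness, and hence also for $v\le-\eta$.

To count the signature changes, put $P=\sqrt W\,\Phi_u$ and $Q=\sqrt W\,\Phi_v$. They satisfy
\begin{equation}\label{pq}
P_v=-\frac{W_u}{2W}\,Q,\qquad Q_u=-\frac{W_v}{2W}\,P ,
\end{equation}
with $P=\sqrt W/\sin\Theta$ on $v=\eta$ and $Q=-\sqrt{W_0}\,J$ on $u=\pi/2$. For $0\le v_1\le v\le\eta$ we have $J(v_1)\le2J(v)$ and $J\le3$, so (\ref{nd}) gives $|W_v|\le C\eta J(v)$. Here $C$ depends only on $\delta$. Integrating (\ref{pq}) in the slab $0\le v\le\eta$ gives
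\begin{equation}
\sup|P|\le C+C\eta\sup|Q|,\qquad\sup|Q|\le C+C\eta\sup|P| .
\end{equation}
Both are thus bounded for small $\eta$, and a second integration gives
\begin{equation}
P(u,v)=P(u,\eta)+O(\eta)>0,\qquad Q=-J(v)\big(\sqrt{W_0}+O(\eta)\big).
\end{equation}
It follows that $F$ never vanishes and that $X$ is $v$ times a smooth positive function. Along a leaf $du/dv=-Q/P$ is bounded, so a leaf which enters the slab away from its ends crosses it.

Finally choose $(m_1,m_2,m_3)=(-\frac23,\frac13,\frac13)$, so that
\begin{equation}
a_1=2^{1/3}\,\frac{\cos(T/2)}{\sin^{1/3}(T/2)},\qquad a_2=a_3=2^{1/3}\sin^{2/3}\frac T2 .
\end{equation}
Make $x_2,x_3$ periodic, give $x_1$ the period $2^{5/3}\pi$, and take the region
\begin{equation}\label{rg}
0<u+v<\pi,\qquad0\le u-v\le\pi,\qquad\delta<u<\pi-\delta .
\end{equation}
The edge $u-v=0$ lies in the magnetic product and is the regular axis $\Theta=0$ of $\varphi$. The edge $u-v=\pi$ lies in the electric product and is $T=\pi$. There $a_1$ is odd in $\pi-T$ with slope $2^{-2/3}$ and $a_2$ is even, so it is a regular axis of $x_1$. The slice $u+v=\pi/2$ is therefore $S^3\times T^2$.

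This slice is a Cauchy surface. Along a past-directed causal curve $u$ does not increase, and $u\ge\pi/4$ as long as $u+v\ge\pi/2$. The curve thus stays in a compact set until the time function $u+v$ reaches $\pi/2$. The argument for future-directed curves is the same. This gives our third result.

\emph{For $\Lambda=0$ there is a smooth, globally hyperbolic solution of (\ref{fe}) with Cauchy surface $S^3\times T^2$. It is exactly an electric product before an arbitrarily thin null slab, and exactly a magnetic product after it. For any compact range of $\Theta$ in $(0,\pi)$, the parameters can be chosen so that each leaf in that range begins as a smooth Euclidean cap, a disc times $T^2$, and becomes Lorentzian across one simple zero of $X$.}

The internal sphere closes up in an extension of this solution. In the magnetic phase put $\rho=a_2$, $V=\rho^2-2/\rho$ and $dx=dx_1-3\,d\rho/V$. Then
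\begin{equation}
g_4=-V\,dx^2-6\,dx\,d\rho+\rho^2(dx_2^2+dx_3^2),
\end{equation}
which is the planar Schwarzschild--anti-de Sitter metric. It is regular at $T=\pi$, where $V=0$. Across this Cauchy horizon we can attach the product of $\{V>0\}$ with the entire round sphere. As in \cite{mr}, and unlike (\ref{mf}), the extension contains closed timelike curves, namely the circles of $x$.

To conclude, a Maxwell field can carry the time dimension from a noncompact internal space into four-dimensional space-time while the six-dimensional geometry stays regular. An instantaneous transition selects the theory of \cite{mo}, with $\Lambda=0$, and reverses both curvatures as proposed there, but it requires an anisotropic universe. The isotropic transition to de Sitter space exists for $\Lambda>0$ and has nonzero thickness. Its final state can be chosen in the range $\frac23\Lambda<B^2<2\Lambda$, where the internal radius is linearly stable \cite{bd}. That transition cannot be globally hyperbolic, so the field equations permit the closing of the internal space but do not predict it from initial data. We do not claim that these space-times are geodesically complete, and the stability of the transition regions remains open.

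\end{document}
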